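# Which spectral data determine a Jacobi operator with discrete spectrum?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient conditions for mixed spectral data to determine a semi-infinite Jacobi operator with discrete spectrum. The data may combine eigenvalues for any bounded family of boundary parameters, some of the corresponding norming constants, and finitely many initial matrix entries. We find the exact uniqueness criterion in every asymptotic class of spectra, with no growth or separation assumption. When the spectral gaps shrink at most polynomially, the criterion is a count, and it is exact for each individual operator. In that case one spectrum determines the operator once the norming constants and a second spectrum are known on any common infinite set of indices, however sparse.

## 1. Introduction

### 1.1. The problem

A *Jacobi operator* is a self-adjoint extension $J$ in $\ell^2(\mathbb N)$ of a symmetric tridiagonal matrix with diagonal entries $a_n\in\mathbb R$ and off-diagonal entries $b_n>0$. Both the limit point and the limit circle case are allowed. **All operators in this paper have discrete spectrum.**

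We number the eigenvalues increasingly as $\lambda_n$, $n\in M$. The index set $M$ is fixed and equals $\{1,2,\dots\}$, $\{\dots,-1,0\}$ or $\mathbb Z$. When $M=\mathbb Z$, each operator comes with a chosen numbering.

A change of boundary condition at the origin replaces $J$ by $J_h=J+h\langle\cdot,e_1\rangle e_1$, $h\in\mathbb R$. Let $\lambda_n(h)$ be the eigenvalues of $J_h$, numbered continuously in $h$. The *norming constant* $\gamma_n(h)$ is the squared modulus of the first component of the normalized eigenvector. Put $\gamma_n=\gamma_n(0)$.

A *pattern* consists of an integer $k\ge0$ and finite sets $H_n'\subset H_n\subset\mathbb R$, $n\in M$, with $\bigcup_n H_n$ bounded. The *data* of $J$ are:

- the first $k$ terms of the sequence $a_1,b_1,a_2,b_2,\dots$;
- the numbers $\lambda_n(h)$ for $n\in M$, $h\in H_n$;
- the numbers $\gamma_n(h)$ for $n\in M$, $h\in H_n'$.

The pattern is known, so each spectral datum carries its label $(n,h)$. We ask when the data determine $J$, including its boundary condition at infinity if there is one.

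### 1.2. Previous results

Silva and Weder [SW, Theorem 3.3] proved that two full spectra and one of the two boundary parameters determine $J$. Hatinoğlu [H1] asked whether one spectrum, part of a second spectrum, and part of the norming constants suffice. His data are
$$\lambda_n\ (n\in M),\qquad \gamma_n\ (n\in A),\qquad \lambda_n(h)\ (n\in B), \tag{1}$$
where $h\neq0$ and $A,B\subset M$.

He proved uniqueness for $B=M\setminus A$ [H1, Theorem 3.3]. For other index sets he proved it under five hypotheses on the spectra [H1, Theorem 4.2]. These include $\sum|\lambda_n|^{-1}<\infty$ and the convergence of a product that pairs $A$ with $M\setminus B$. He later treated the case $B=M\setminus A$ for canonical systems [H2].

To my knowledge, these are the strongest results on the problem. They are sufficient conditions, and they trade each missing datum for another one. This follows the principle, stated in [H1], that one spectrum carries exactly half of the information.

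For Schrödinger operators on a finite interval, exact criteria are known. After work of del Rio, Gesztesy and Simon [DGS], Horváth [Ho] characterized uniqueness by the completeness of an exponential system. Horváth and Sáfár [HS] added norming constants; see [DLL] for radial operators. These results use high-energy asymptotics shared by all potentials. Jacobi operators have no such common asymptotics.

### 1.3. Results

For a finite set $I\subset M$ put
$$d_n=|H_n|+|H_n'|,\qquad S(I)=\sum_{n\in I}(d_n-2).$$
Thus $S$ measures the surplus over two data per index.

Call a measurable set $E\subset\mathbb R$ *thin* if $\int_E|x|^N dx<\infty$ for all $N\ge 0$. Let $\Lambda=(\ell_n)_{n\in M}$ be a strictly increasing sequence with no finite accumulation point. Two such sequences are *equivalent* if the union of the segments joining their $n$-th terms is thin.

Let $\mathcal J(\Lambda)$ be the class of Jacobi operators whose eigenvalue sequence is equivalent to $\Lambda$. This class is invariant under changes of the boundary parameter (Lemma 5). Write
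$$S_\Lambda(x,y)=S(\{n: x<\ell_n<y\}).$$

**Definition.** A pattern is *deficient for $\Lambda$* if there is a thin set $E\supset\Lambda$ such that $S_\Lambda(x,y)\le 0$ for all $x<y$ outside $E$, and $S_\Lambda(x,y)\le-k-2$ for at least one such pair.

**Theorem 1 (arbitrary spectra).** *For every $\Lambda$ and every pattern, the data distinguish all operators in $\mathcal J(\Lambda)$ if and only if the pattern is not deficient for $\Lambda$. If it is deficient, then a continuum of operators in $\mathcal J(\Lambda)$, with pairwise different matrices, have the same data.*

*If $d_n\geq1$ for all but finitely many $n$, then every Jacobi operator with the same data as a member of $\mathcal J(\Lambda)$ belongs to $\mathcal J(\Lambda)$.*

A sequence is *power separated* if $\ell_{n+1}-\ell_n\ge c(1+|\ell_n|)^{-N}$ for some $c,N>0$. Examples are the spectra of the Charlier and Meixner matrices, and of all matrices with bounded $b_n$ and $a_{n+1}-a_n\to\infty$. For such spectra the problem has an exact answer for each individual operator. Put
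$$d^+=\sum_n(d_n-2)_+,\qquad d^-=\sum_n(2-d_n)_+ .$$
Either sum may be infinite.

**Theorem 2 (individual operators).** *Let $J$ have power separated spectrum.*

1. *If $d^-\le d^++k+1$, then no other Jacobi operator with power separated spectrum has the same data. If also $d_n\ge1$ for all but finitely many $n$, then no other Jacobi operator at all has the same data.*
2. *If $d^->d^++k+1$, then a continuum of Jacobi operators, with power separated spectra and pairwise different matrices, have the same data as $J$.*

In particular, $d^+=\infty$ gives uniqueness no matter how many other data are missing.

We also find the patterns that work for all operators. Put
$$\alpha_+=\liminf_{r\to\infty}S(M\cap[1,r]),\qquad \alpha_-=\liminf_{r\to\infty}S(M\cap[-r,0]).$$

**Theorem 3 (universal patterns).** *The data distinguish all Jacobi operators with index set $M$ if and only if $\alpha_+=+\infty$, or $\alpha_-=+\infty$, or $\alpha_++\alpha_-\ge-k-1$.*

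For the data (1) we have $k=0$ and $d_n=1+\mathbf 1_A(n)+\mathbf 1_B(n)$. The theorems therefore answer Hatinoğlu's question, with no restriction on the competing operator.

**Corollary 4.**

(a) *If $J$ has power separated spectrum, then the data* (1) *determine $J$ if and only if*
$$|M\setminus(A\cup B)|\le|A\cap B|+1.$$
*If $A\cap B$ is infinite, then $h$ and all moments $s_j$ of the spectral measure, hence all matrix entries, can be read off along $A\cap B$ from the asymptotic expansion*
$$\frac{\gamma_n}{\lambda_n(h)-\lambda_n}\sim\frac1h-\sum_{j\ge0}\frac{s_j}{\lambda_n^{j+1}},\qquad |n|\to\infty. \tag{2}$$

(b) *The data* (1) *determine every Jacobi operator that is bounded below if and only if*
$$|A\cap[1,r]|+|B\cap[1,r]|\ge r-1\quad\text{for all large integers } r.$$

For example, $A=B=\{2^{2^j}:j\ge1\}$ suffices when $a_n=n^2$ and $b_n=1$. So the principle that one spectrum carries half of the information fails for semi-infinite Jacobi matrices.

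Theorem 1 concerns whole classes: it does not say that every operator in a deficient class is undetermined. We do not treat $h=\infty$, or norming constants whose eigenvalues are unknown.

### 1.4. Methods and credit

Uniqueness is proved by counting zeros of a difference of Weyl functions, an approach used in [DGS, GS]. Abakumov, Baranov and Belov [ABB] showed that zeros of Cauchy transforms of suitable rapidly decaying measures are localized near a power separated support. We use the same mechanism, and remove the separation assumption with a maximal inequality.

The perturbation of an inner function in Section 4 follows an idea from Makarov and Poltoratski's study of defining sets [MP]. The main construction, in Section 6, realizes every deficient pattern by inserting clusters of atoms on successively smaller scales.

## 2. Preliminaries

For a finite complex measure $\sigma$ on $\mathbb R$, let $C[\sigma](z)=\int(\tau-z)^{-1}d\sigma(\tau)$. If $|\sigma|$ has all moments, then
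$$C[\sigma](z)=-\sum_{j<N}\frac{s_j(\sigma)}{z^{j+1}}+\frac{C[\tau^N\sigma](z)}{z^N},\qquad s_j(\sigma)=\int\tau^jd\sigma. \tag{3}$$
The spectral measure of $J$ is $\mu=\sum\gamma_n\delta_{\lambda_n}$, and its Weyl function is $m=C[\mu]$. We use four classical facts.

**(F1)** [A, S]. The map $J\mapsto\mu$ is a bijection onto the probability measures with infinite discrete support and all moments finite for which polynomials are dense in $L^2(\mu)$. Density holds if $\int e^{|\tau|}d\mu<\infty$. The first $k$ terms of $a_1,b_1,a_2,\dots$ and the moments $s_1,\dots,s_k$ determine each other. Different self-adjoint extensions of one matrix have disjoint spectra.

**(F2)** (Hamburger–Nevanlinna, [A, Chapter 3]). Suppose an analytic map $\mathbb C_+\to\mathbb C_+$ has an asymptotic expansion $-\sum_{j\ge0} s_jz^{-j-1}$ along the positive imaginary axis, with real $s_j$. Then it is the Cauchy transform of a positive measure with moments $s_j$.

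**(F3)** (Weak type maximal inequality, [G, Chapters I and III]). There is an absolute constant $C_0$ such that, for every finite positive measure $\sigma$ and every $a>0$,
$$\Big|\Big\{x:\sup_{y\ne0}|C[\sigma](x+iy)|>a\Big\}\Big|\le C_0\,\sigma(\mathbb R)/a.$$

**(F4)** (de Branges, Clark; [dB, C]). Let $\mu\neq 0$ be a finite positive measure with discrete support, and let $m=C[\mu]$. A meromorphic function $F$ on $\mathbb C$ equals $C[u\mu]$ for some $u\in L^2(\mu)$ if and only if
$$F/(m+i)\in H^2(\mathbb C_+)\quad\text{and}\quad F/(m-i)\in H^2(\mathbb C_-).$$
This is Clark's description of the model space of $(m-i)/(m+i)$.

On $\mathbb R$ write $m=-\cot\varphi$, where $\varphi$ is real analytic, $\varphi'>0$ and $\varphi(\lambda_n)=\pi n$. If the spectrum is semibounded, then $\varphi\to\pi/2$ at the end of $\mathbb R$ that is free of spectrum. The Weyl function of $J_h$ is $m/(1+hm)$, so
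$$\varphi(\lambda_n(h))=\pi n+\arctan h,\qquad \gamma_n(h)=\frac1{(1+h^2)\varphi'(\lambda_n(h))}. \tag{4}$$
For $h\ne0$ this gives
$$m(\lambda_n(h))=-\frac1h,\qquad m'(\lambda_n(h))=\frac1{h^2\gamma_n(h)}. \tag{5}$$

The $n$-th terms of equivalent sequences differ by $O(|\ell_n|^{-N})$ for every $N$. Hence equivalence preserves power separation.

## 3. Uniqueness

**Lemma 5.** *Let $J$ be a Jacobi operator and let $\beta>0$. There is a thin set $E$, containing all intervals $[\lambda_n(-\beta),\lambda_n(\beta)]$, such that $m(z)\sim-\sum_{j\ge0} s_jz^{-j-1}$ uniformly as $z\to\infty$ in*
$$\Omega(E)=\{\operatorname{Re}z\notin E\}\cup\{|\operatorname{Im}z|\ge1\}.$$

*Proof.* For $|\operatorname{Im}z|\ge1$ the expansion follows from (3).

For $j\ge1$ let $\mu_j$ be the restriction of $\mu$ to $|\tau|\ge2^{j-1}$. Its mass $\eta_j$, and each of its moments, is $O(2^{-jN})$ for every $N$. Put
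$$E_j=\Big\{x:\ 2^j\le|x|<2^{j+1},\ \sup_{y\neq0}|C[\mu_j](x+iy)|>\sqrt{\eta_j}\Big\}.$$
By (F3), $|E_j|\le C_0\sqrt{\eta_j}$. So $E=\operatorname{supp}\mu\cup\bigcup_jE_j$ is thin.

Let $z=x+iy$ with $x\notin E$, $2^j\le|x|<2^{j+1}$ and $|y|\le1$. Then $|C[\mu_j](z)|\le\sqrt{\eta_j}$; for $y=0$ this follows by continuity. The support of $\mu-\mu_j$ is at distance at least $1$ from $z$. Applying (3) to $\mu-\mu_j$ gives the expansion of $m$ with error $O(|z|^{-N})$ for every $N$.

In particular $|m(x)|<1/\beta$ for $x\notin E$ with $|x|$ large. On $[\lambda_n(-\beta),\lambda_n(\beta)]$ we have $|m|\ge1/\beta$. So all these intervals lie in $E$ once a bounded interval is added to it. ∎

**Normalization.** Replace every operator $J$ by $J_{-c}$, and replace $H_n,H_n'$ by $H_n+c,H_n'+c$. This gives an equivalent inverse problem, and by Lemma 5 it preserves each class $\mathcal J(\Lambda)$. In proving Theorems 1–3 we therefore assume
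$$H_n\subset(0,\beta]\quad\text{for all } n,\qquad\beta\ge1.$$

**Proposition 6.** *Let $J\ne\tilde J$ have the same data, and let $\Lambda=(\lambda_n)$ and $\tilde\Lambda=(\tilde\lambda_n)$ be their eigenvalue sequences. There is a thin set $E\supset\Lambda\cup\tilde\Lambda$ with the following properties.*

(a) *If $d_n\ge1$, the segment joining $\lambda_n$ and $\tilde\lambda_n$ lies in $E$.*

(b) *For all $x<y$ outside $E$,*
$$S_\Lambda(x,y)+S_{\tilde\Lambda}(x,y)\le\begin{cases}-2(k+2)&\text{if }x<0<y,\\ 0&\text{otherwise.}\end{cases}$$

*Proof.* Let $E$ be the union of the sets given by Lemma 5 for $J$ and $\tilde J$. If $h\in H_n$, the intervals $[\lambda_n,\lambda_n(h)]$ and $[\tilde\lambda_n,\tilde\lambda_n(h)]$ lie in $E$ and share an endpoint. This proves (a).

If all $d_n$ vanish, (b) holds after adding a large interval centred at $0$ to $E$. Otherwise $J_h$ and $\tilde J_h$ share an eigenvalue for some $h$. By (F1) the two matrices differ, so some moment differs. The moments of order at most $k$ agree. Hence $D=\tilde m-m$ satisfies
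$$D(z)=cz^{-p}(1+o(1))\quad\text{as }z\to\infty\text{ in }\Omega(E),\qquad c\ne0,\quad p\ge k+2.$$
Choose $R\ge1$ so that $|z^pD(z)/c-1|<1/2$ for $z\in\Omega(E)$ with $|z|\ge R$. Add $[-R,R]$ to $E$.

Let $x<y$ lie outside $E$, and consider the rectangle $[x,y]\times[-R,R]$. Along its boundary, $D$ has the same winding number as $z^{-p}$. So the number of zeros of $D$ inside, minus the number of poles, is $-p$ if $x<0<y$ and is $0$ otherwise.

Let $L$ and $\tilde L$ be the numbers of points of $\Lambda$ and $\tilde\Lambda$ in $(x,y)$. Then $D$ has at most $L+\tilde L$ poles in the rectangle. By (a),
$$Z:=\sum_{x<\lambda_n<y}d_n=\sum_{x<\tilde\lambda_n<y}d_n .$$
If $\lambda_n\in(x,y)$ and $h\in H_n$, then $\lambda_n(h)\in(x,y)$. These points are distinct by (4). By (5), each is a zero of $D$, of order at least two when $h\in H_n'$. So $D$ has at least $Z$ zeros in the rectangle. Since
$$S_\Lambda(x,y)+S_{\tilde\Lambda}(x,y)=2(Z-L-\tilde L),$$
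(b) follows. ∎

**Uniqueness in Theorem 1.** Suppose two different members of $\mathcal J(\Lambda)$ have the same data. Add to the set $E$ of Proposition 6 the segments joining $\ell_n$ to the $n$-th eigenvalues of both operators. The set remains thin. For $x,y$ outside it, both sums in (b) equal $S_\Lambda(x,y)$. So the pattern is deficient for $\Lambda$. The last assertion of Theorem 1 follows from (a).

**Uniqueness in Theorem 3.** Suppose $J\ne\tilde J$ have the same data. Fix $x$ in (b) and let $y\to+\infty$ outside $E$. This shows $\alpha_+<+\infty$, and similarly $\alpha_-<+\infty$. If $\alpha_++\alpha_-\ge-k-1$, then both sums in (b), being integers, are at least $-k-1$ once $-x$ and $y$ are large. This contradicts (b).

**Proof of Theorem 2(1).** If $d^+<\infty$, then $\alpha_++\alpha_-=d^+-d^-\ge-k-1$, and the preceding paragraph applies.

Let $d^+=\infty$. Suppose $\tilde J\ne J$ has the same data and a power separated spectrum. Choose an exponent $N$ valid for both spectra. Take $n$ with $d_n\ge3$ and $|n|$ large. Since $E$ is thin, there are $x<\lambda_n<y$ outside $E$ and within $|\lambda_n|^{-N-1}$ of $\lambda_n$.

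The interval $(x,y)$ contains at most one point of each spectrum. By (a), these points are $\lambda_n$ and $\tilde\lambda_n$. Now (b) gives $2(d_n-2)\le0$, a contradiction.

Finally, if $d_n\ge1$ for all but finitely many $n$, then (a) shows that every competitor has an equivalent, hence power separated, spectrum. ∎

## 4. Deformations that preserve the data

**Lemma 7.** *Let $J$ have spectral measure $\mu$, and let $f,g$ be bounded real functions on its support. Put*
$$\chi=C[f\mu],\qquad\psi=C[g\mu],\qquad\Phi=\chi-m\psi.$$
*Assume:*

- **(D1)** *$|\chi|,|\psi|\le K|m+i|$ in $\mathbb C_+$;*
- **(D2)** *$\Phi(\lambda_n(h))=0$ for $h\in H_n$, and $\Phi'(\lambda_n(h))=0$ for $h\in H_n'$;*
- **(D3)** *$z^{k+2}\Phi(z)\to1$ as $z\to\infty$ along the positive imaginary axis.*

*Then, for real $t$ with $|t|\le1/(4K)$,*
$$m_t=\frac{m+t\chi}{1+t\psi}$$
*is the Weyl function of a Jacobi operator with the same data as $J$ and with an equivalent spectrum. Different values of $t$ give different matrices.*

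*Proof.* **Positivity.** Put
$$\Theta=\frac{m-i}{m+i},\qquad U=\frac{\chi+i\psi}{m+i}=\psi+\frac{\Phi}{m+i},\qquad V=\frac{\chi-i\psi}{m+i}. \tag{6}$$
These functions are analytic on the closed upper half-plane, and $|U|,|V|\le2K$ there. On $\mathbb R$ we have $\Theta=e^{2i\varphi}$ and $V=\Theta\overline U$. Since $|tU|\le1/2$, the function
$$\Theta_t:=\frac{m_t-i}{m_t+i}=\frac{\Theta+tV}{1+tU}$$
is bounded and analytic in $\mathbb C_+$. On $\mathbb R$ it equals $e^{2i\varphi_t}$, where
$$\varphi_t=\varphi-\operatorname{Arg}(1+tU),\qquad|\varphi_t-\varphi|\le\pi/6. \tag{7}$$
So $\Theta_t$ is a nonconstant inner function. Hence the real meromorphic function $m_t$ maps $\mathbb C_+$ into itself.

**Moments.** By (3), the function $m_t=m+t\Phi/(1+t\psi)$ has an asymptotic expansion in powers of $1/z$, with real coefficients, along the imaginary axis. By (F2) and (D3), $m_t=C[\mu_t]$ for a positive measure $\mu_t$ with all moments finite, and
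$$s_j(\mu_t)=s_j(\mu)\quad(0\le j\le k),\qquad s_{k+1}(\mu_t)=s_{k+1}(\mu)-t. \tag{8}$$
By (7), the increasing function $\varphi_t$ takes the value $\pi n$ exactly when $n\in M$. The atoms of $\mu_t$ are the points $\varphi_t^{-1}(\pi n)$, and we number them accordingly.

**Density of polynomials.** Let $u\in L^2(\mu_t)$ be orthogonal to all polynomials, and put $F=C[u\mu_t]$. By (3), $F(iy)$ decays faster than every power of $y$. By (F4),
$$\frac{(1+t\psi)F}{m+i}=(1+tU)\frac{F}{m_t+i}\in H^2(\mathbb C_+).$$
The reflected identity gives $(1+t\psi)F/(m-i)\in H^2(\mathbb C_-)$. Hence $(1+t\psi)F=C[v\mu]$ for some $v\in L^2(\mu)$.

This function also decays faster than every power along the imaginary axis. So $v$ is orthogonal to all polynomials, and $v=0$. It follows that $F=0$ and $u=0$. By (F1), $\mu_t$ is the spectral measure of a Jacobi operator.

**Data and spectrum.** On $\mathbb R$ we have $\operatorname{Im}U=-\Phi/(1+m^2)$. By (D2) and (7), $\varphi_t-\varphi$ vanishes at $\lambda_n(h)$ for $h\in H_n$, and to second order for $h\in H_n'$. By (4) and (8), all data are preserved and the matrices are pairwise different.

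By (7), the $n$-th atom of $\mu_t$ lies in $[\lambda_n(-1),\lambda_n(1)]$. Lemma 5 shows that the spectra are equivalent. ∎

We will build $\Phi$ from the factors
$$P_n(z)=\frac{\prod_{h\in H_n}(z-\lambda_n(h))\prod_{h\in H_n'}(z-\lambda_n(h))}{(z-\lambda_n)^2}. \tag{9}$$
When proving non-uniqueness we may *enlarge* the pattern by adding points of $(0,\beta]$ to the sets $H_n$. This only strengthens the conclusion.

## 5. Power separated spectra

Let $J$ have power separated spectrum. Choose $\rho_n=c(1+|\lambda_n|)^{-N}\le 1$ so that the discs $\Delta_n=\{|z-\lambda_n|<\rho_n\}$ have disjoint closures. Since $\mu$ has all moments,
$$\Gamma:=\sum_n\gamma_n/\rho_n<\infty.$$
For a bounded sequence $f$ we have
$$|C[f\mu]|\le\Gamma\|f\|_\infty\ \text{ off }\bigcup_n\Delta_n,\qquad \Big|C[f\mu](z)-\frac{f_n\gamma_n}{\lambda_n-z}\Big|\le\Gamma\|f\|_\infty\ \text{ on }\Delta_n. \tag{10}$$
Applying this also to $f=1$, we obtain
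$$|C[f\mu]|\le\|f\|_\infty(|m|+2\Gamma)\le(1+2\Gamma)\|f\|_\infty|m+i|\quad\text{in }\mathbb C_+. \tag{11}$$

**Proof of (2).** Let $\hat m_n(z)=m(z)-\gamma_n/(\lambda_n-z)$. Apply (3) to $\mu-\gamma_n\delta_{\lambda_n}$, and use that $\sum_l\gamma_l|\lambda_l|^j/\rho_l<\infty$ for every $j$. This gives $\hat m_n(z)\sim-\sum_j s_jz^{-j-1}$, uniformly on $\Delta_n$ as $|n|\to\infty$.

For fixed $h\ne0$ it follows that $m(\lambda_n+2h\gamma_n)=-1/(2h)+o(1)$. By (5) and the monotonicity of $m$,
$$|\lambda_n(h)-\lambda_n|\le2|h|\gamma_n\quad\text{for large }|n|. \tag{12}$$
The first equation in (5) reads
$$\frac{\gamma_n}{\lambda_n(h)-\lambda_n}=\frac1h+\hat m_n(\lambda_n(h)).$$
Since $\gamma_n$ decays faster than every power of $|\lambda_n|$, (2) follows. ∎

**Proof of Theorem 2(2).** Here $d^+<\infty$. Choose a finite set $I_0$ that contains every $n$ with $d_n>2$ and satisfies $S(I_0)\le-k-2$. Enlarge the pattern so that $S(I_0)=-k-2$ and $d_n=2$ for $n\notin I_0$.

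By (12) with $h=\beta$, we have $0<\lambda_n(h)-\lambda_n\le C\gamma_n$ for all $n$ and all $h\in(0,\beta]$. Hence, with a different constant,
$$|P_n(z)-1|\le C\gamma_n/|z-\lambda_n|\qquad(n\notin I_0,\ z\notin\Delta_n).$$
The product $\Phi=\prod_{n\in M}P_n$ therefore converges, is bounded off the discs, and satisfies (D2) and (D3).

For $n\notin I_0$, the function $\Phi/P_n$ is bounded on $\Delta_n$, uniformly in $n$. So its derivative at $\lambda_n$ is $O(1/\rho_n)$. Thus the principal part of $\Phi$ at $\lambda_n$ is
$$\frac{q_n}{(\lambda_n-z)^2}+\frac{p_n}{\lambda_n-z},\qquad q_n=O(\gamma_n^2),\quad p_n=O(\gamma_n+\gamma_n^2/\rho_n)=O(\gamma_n).$$
The finitely many indices in $I_0$ do not affect these bounds.

Put $g_n=-q_n/\gamma_n^2$, $\psi=C[g\mu]$ and $\chi=\Phi+m\psi$. The sequence $g$ is real and bounded, and the double poles of $\chi$ cancel. By (10), the principal part of $\chi$ at $\lambda_n$ is $f_n\gamma_n/(\lambda_n-z)$, with $f$ real and bounded.

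The entire function $\chi-C[f\mu]$ is bounded off the discs, and hence everywhere by the maximum principle. It tends to $0$ along the imaginary axis, so $\chi=C[f\mu]$. Now (11) gives (D1), and Lemma 7 applies. ∎

## 6. Non-uniqueness for arbitrary spectra

A deficient pattern may have arbitrarily long clusters of indices, with the data distributed unevenly inside each cluster. We construct a measure for which (D1) holds with a constant independent of the clusters.

The idea is to insert one atom for each cluster, at a cost that depends only on $\beta$. The other atoms of the cluster are then inserted, on much smaller scales, at zeros of $\Phi$. There the cost is arbitrarily small.

### 6.1. Finite configurations

Let $I\subset M$ be finite. Let $\mu=\sum_{n\in I}\gamma_n\delta_{\lambda_n}$ be a probability measure, with $\gamma_n>0$ and $\lambda_n$ strictly increasing in $n$. Put $m=C[\mu]$. For $h\in(0,\beta]$, let $\lambda_n(h)$ be the root of $m=-1/h$ in the gap immediately to the right of $\lambda_n$. Define $P_n$ by (9).

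Call a real point $y$ *free* if it is not an atom and $m(y)>-1/\beta$. A *configuration* is a triple $(I,\mu,Y)$, where $Y$ is a finite multiset of free points, called *marks*, such that
$$|Y|+S(I)=-k-2.$$
To a configuration we attach
$$\Phi(z)=\prod_{y\in Y}(z-y)\prod_{n\in I}P_n(z),\qquad g_n=-\frac{\Phi}{m^2}(\lambda_n),\qquad\psi=C[g\mu],\qquad\chi=\Phi+m\psi.$$
Then $\Phi(z)=z^{-k-2}(1+O(1/z))$. The real rational function $\chi$ vanishes at infinity and has at most simple poles, all at atoms. So $\chi=C[f\mu]$ with $f$ real.

Define $U,V$ by (6), and let $\|U\|=\sup_{\mathbb R}|U|$. On $\mathbb R$ we have $|V|=|U|$, and $U(\lambda_n)=f_n+ig_n$. The maximum principle gives
$$|\chi|,|\psi|\le\|U\|\,|m+i|\ \text{ in }\mathbb C_+,\qquad|f_n|,|g_n|\le\|U\|. \tag{13}$$

### 6.2. Inserting a cluster

Let $(I,\mu,Y)$ be a configuration. Let $Q\subset M\setminus I$ consist of $L$ consecutive indices. Let $y$ be a free point lying to the right of all atoms with index below $Q$, and to the left of all atoms with index above $Q$. Put
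$$\mu_\varepsilon=(1-L\varepsilon)\mu+\varepsilon\sum_{j=0}^{L-1}\delta_{y+j\varepsilon},$$
and number the new atoms by $Q$. We use two kinds of insertion.

- **Type (a).** Here $Q=\{n\}$, $y\notin Y$, $|m(y)|\le1/(2\beta)$, and $d_n+p+q=2$ with integers $p,q\ge0$. We form $Y_\varepsilon$ by adding to $Y$ the point $y-\varepsilon$ with multiplicity $p$ and the point $y+4\beta\varepsilon$ with multiplicity $q$.
- **Type (b).** Here $S(Q)\ge1$, and $y$ occurs in $Y$ exactly $S(Q)$ times. We form $Y_\varepsilon$ by removing these copies.

**Lemma 8.** *For small $\varepsilon>0$, the triple $(I\cup Q,\mu_\varepsilon,Y_\varepsilon)$ is a configuration. As $\varepsilon\to0$, its functions $m_\varepsilon,\chi_\varepsilon,\psi_\varepsilon$ converge to $m,\chi,\psi$, uniformly on sets at positive distance from $\operatorname{supp}\mu\cup\{y\}$. Moreover,*
$$\limsup_{\varepsilon\to0}\|U_\varepsilon\|\le\begin{cases}\max\{\|U\|,\ C_\beta(|\chi(y)|+|\psi(y)|)\}&\text{for type (a)},\\ \|U\|&\text{for type (b)},\end{cases}$$
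*where $C_\beta$ depends only on $\beta$.*

*Proof.* We use two kinds of limit. The *outer limit* of $F_\varepsilon$ is its locally uniform limit off $\operatorname{supp}\mu\cup\{y\}$. The *inner limit* $F_*(\zeta)$ is the locally uniform limit of $F_\varepsilon(y+\varepsilon\zeta)$ off $\{0,\dots,L-1\}$. The outer limit of $m_\varepsilon$ is $m$. Its inner limit is
$$m_*=r+\kappa,\qquad r=m(y),\qquad\kappa(\zeta)=\sum_{j=0}^{L-1}\frac1{j-\zeta}.$$

**Step 1: data points and marks.** For $n\in I$ and $h\in(0,\beta]$ we have $m\le-1/\beta$ on $(\lambda_n,\lambda_n(h)]$. So this interval does not contain $y$, and the corresponding root for $m_\varepsilon$ converges to $\lambda_n(h)$.

Since $-1/h<r$, the equation $m_*=-1/h$ has one simple root $\zeta_j(h)$ in the gap to the right of each $j\in\{0,\dots,L-1\}$. The data points of the new indices are therefore $y+\varepsilon(\zeta_j(h)+o(1))$.

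The old marks that are kept remain free. For type (a), $\kappa=-1/\zeta$. The new marks are then free because $m_*(-1)=r+1$ and $m_*(4\beta)=r-1/(4\beta)$ both exceed $-1/\beta$. Both types preserve $|Y|+S(I)$. So we obtain a configuration.

**Step 2: limits of $\Phi_\varepsilon$.** Put $e=0$ for type (a) and $e=S(Q)$ for type (b). Write $\Phi_\varepsilon=\Phi_\varepsilon^{\rm old}\Phi_\varepsilon^{\rm new}$, where the second factor collects the new indices and new marks. By Step 1:

- $\Phi^{\rm old}_\varepsilon(z)\to\Phi(z)/(z-y)^e$ locally uniformly off $\operatorname{supp}\mu$, including near $y$;
- $\Phi^{\rm new}_\varepsilon$ has outer limit $(z-y)^e$;
- $\varepsilon^{-e}\Phi^{\rm new}_\varepsilon$ has an inner limit.

So $\Phi_\varepsilon$ has outer limit $\Phi$. For type (b) its inner limit is $\Phi_*=0$. For type (a) it is
$$\Phi_*=\Phi(y)(1+\zeta_1\kappa)(1+\zeta_2\kappa).$$
Here each $\zeta_i$ is $-1$, or $4\beta$, or $1/(r+1/h)$ for some $h\in H_n$. In all cases $|\zeta_i|\le4\beta$.

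**Step 3: limits of the coefficients.** The old poles are fixed in the variable $z$, and the new poles are fixed in the variable $\zeta$. By Cauchy's formula, the Laurent coefficients at these poles converge in the respective variables.

Hence the old coefficients $g_n^\varepsilon$ tend to $g_n$, and the new ones tend to $g_j^*=-(\Phi_*/m_*^2)(j)$. So $\psi_\varepsilon$ has outer limit $\psi$ and inner limit
$$\psi_*(\zeta)=\psi(y)+\sum_j\frac{g_j^*}{j-\zeta}.$$
Consequently $\chi_\varepsilon=\Phi_\varepsilon+m_\varepsilon\psi_\varepsilon$ has outer limit $\chi$ and inner limit $\chi_*=\Phi_*+m_*\psi_*$. By Cauchy's formula again, the old coefficients $f_n^\varepsilon$ tend to $f_n$, and the new ones tend to numbers $f_j^*$. Thus $\chi_*=\chi(y)+\sum_jf_j^*/(j-\zeta)$. The asserted uniform convergence follows from the convergence of all these coefficients.

**Step 4: the norm.** Put $U_*=(\chi_*+i\psi_*)/(m_*+i)$, which is bounded on $\mathbb R$.

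For real $x$ with $|x-y|\ge\sqrt\varepsilon$, the new atoms contribute $O(\sqrt\varepsilon)$ to $m_\varepsilon,\chi_\varepsilon,\psi_\varepsilon$. Also
$$1+\sum_{n\in I}|\lambda_n-x|^{-1}\le C|m(x)+i|\quad\text{on }\mathbb R.$$
So these three functions differ from $m,\chi,\psi$ by $o(|m+i|)$, uniformly in this region. Hence $U_\varepsilon-U\to0$ uniformly there.

For $|x-y|\le\sqrt\varepsilon$, write $x=y+\varepsilon\zeta$. The contributions of the old atoms tend uniformly to $m(y),\chi(y),\psi(y)$. Also $1+\sum_j|j-\zeta|^{-1}\le C|m_*(\zeta)+i|$ on $\mathbb R$. In the same way, $U_\varepsilon(x)-U_*(\zeta)\to0$ uniformly in this region. Therefore
$$\limsup_{\varepsilon\to0}\|U_\varepsilon\|\le\max\{\|U\|,\|U_*\|\}.$$

**Step 5: the size of $U_*$.** For type (b), $\Phi_*=0$ and $\Phi(y)=0$. So $U_*\equiv\psi(y)=U(y)$, and $\|U_*\|\le\|U\|$.

For type (a), $\psi_*=\psi(y)-\Phi(y)\zeta_1\zeta_2\kappa$. Hence
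$$U_*=\psi_*+\frac{\Phi_*}{m_*+i}=\psi(y)+\Phi(y)\,\frac{1+\big(\zeta_1+\zeta_2-\zeta_1\zeta_2(r+i)\big)\kappa}{r+\kappa+i}.$$
We have $|r|\le1/2$, so $|\Phi(y)|\le|\chi(y)|+|\psi(y)|$. On $\mathbb R$ we have $1\le|r+\kappa+i|$ and $|\kappa|\le2|r+\kappa+i|$. Together with $|\zeta_i|\le4\beta$, these bounds give the required estimate. ∎

### 6.3. Completion of the proof of Theorem 1

Let the pattern be deficient for $\Lambda=(\ell_n)$, with thin set $E$. Put $R=4\beta+1$.

**Blocks.** Choose $x'<-R$ and $x''>R$ outside $E$, enclosing a pair with $S_\Lambda\le-k-2$. By additivity, the set $I_0=\{n:x'<\ell_n<x''\}$ satisfies $S(I_0)\le-k-2$.

Cut $M\setminus I_0$ between $n$ and $n+1$ whenever $[\ell_n,\ell_{n+1}]\not\subset E$. A thin set contains no half-line, so this divides $M\setminus I_0$ into finite blocks $Q$ of consecutive indices. Each satisfies
$$S(Q)\le0,\qquad[\ell_{\min Q},\ell_{\max Q}]\subset E.$$
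Enlarge the pattern so that $S(I_0)=-k-2$ and $S(Q)=0$ for every block. Then subdivide the blocks until no nonempty proper initial segment of a block has $S=0$.

List the blocks as $Q_1,Q_2,\dots$, and put $y_j=\ell_{\min Q_j}$. These points are ordered in the same way as the blocks. Also $|y_j|>R$ and $|y_j|\to\infty$. Choose disjoint intervals $W_j=[y_j-\delta_j,y_j+\delta_j]$ outside $[-R,R]$, with
$$0<\delta_j\le2^{-j-1}e^{-|y_j|}.$$

**Splitting a block.** In a block $Q$, let $n$ be the first index with $S(Q\cap(-\infty,n])\le0$. Let $Q^-$ and $Q^+$ be the parts of $Q$ before and after $n$. Put $p=S(Q^-)$ and $q=S(Q^+)$. Since $S(Q)=0$,
$$d_n+p+q=2.$$
If $Q^-\ne\emptyset$, then $p\ge1$ by the choice of $n$. If $Q^+\ne\emptyset$, then $q=-S(Q^-\cup\{n\})\ge1$, because no nonempty proper initial segment has sum zero.

**Induction.** Start with $I=I_0$, no marks, and any probability measure with $|I_0|$ atoms in $[-1,1]$. Then $|m(x)|\le1/(4\beta)$ for real $x$ with $|x|\ge R$. For this initial configuration, fix
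$$K_1>\sup_{|x|\ge R}(|\chi(x)|+|\psi(x)|),\qquad K>\max\{\|U\|,C_\beta K_1\}.$$

At stage $j$, split $Q_j$ as above. Insert $\{n\}$ at $y_j$ by type (a), with multiplicities $p,q$. Then insert $Q^-$ at the left mark and $Q^+$ at the right mark by type (b), omitting empty sets. No marks remain at the end of the stage.

By Lemma 8, the at most three parameters $\varepsilon$ of this stage can be chosen, one after another, so small that:

1. the new atoms lie in $W_j$, and the inserted masses $L\varepsilon$ sum to at most $\delta_j$;
2. $\|U\|<K$;
3. $\sup_{l>j}|m(y_l)|<1/(2\beta)$ and $\sup_{l>j}(|\chi(y_l)|+|\psi(y_l)|)<K_1$.

Indeed, condition 3 from the previous stage permits the type (a) insertion, and bounds the second term in its estimate by $C_\beta K_1<K$. Condition 3 can be maintained because $\{y_l:l>j\}$ is at positive distance from $[-1,1]\cup W_1\cup\dots\cup W_j$.

**The limit measure.** Let $\mu^{(j)}$ be the measure after stage $j$. Atoms never move. Their masses are only multiplied by factors $1-L\varepsilon$, whose product is at least $1-\sum_j\delta_j\ge1/2$. So the masses converge to positive limits $\gamma_n$. The measure $\mu=\sum_{n\in M}\gamma_n\delta_{\lambda_n}$ satisfies
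$$\mu^{(j)}\le2\mu,\qquad\mu(W_j)\le\delta_j.$$
Hence $\int e^{|\tau|}d\mu<\infty$, and $\mu$ has mass one by dominated convergence. By (F1), it is the spectral measure of a Jacobi operator $J$. For $n\in Q_j$, the segment joining $\ell_n$ and $\lambda_n$ lies in $E\cup W_j$. Therefore $J\in\mathcal J(\Lambda)$.

**The hypotheses of Lemma 7.** By (13), $|f_n^{(j)}|,|g_n^{(j)}|\le K$. Pass to a subsequence along which these coefficients converge for every $n$, to $f_n$ and $g_n$. Put
$$m=C[\mu],\qquad\chi=C[f\mu],\qquad\psi=C[g\mu],\qquad\Phi=\chi-m\psi.$$
By dominated convergence, $m^{(j)},\chi^{(j)},\psi^{(j)},\Phi^{(j)}$ converge to these functions locally uniformly off $\operatorname{supp}\mu$. So (13) gives (D1).

The simple roots $\lambda_n^{(j)}(h)$ of $m^{(j)}=-1/h$ converge to $\lambda_n(h)$. The function $\Phi^{(j)}$ vanishes at them to the required order. This gives (D2).

Each coefficient of the expansion of $\Phi^{(j)}$ at infinity is a fixed polynomial in the moments of $\mu^{(j)}$, $f^{(j)}\mu^{(j)}$ and $g^{(j)}\mu^{(j)}$. These moments converge by dominated convergence. So the asymptotic expansion of $\Phi$ along the imaginary axis also begins with $z^{-k-2}$. This gives (D3).

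Lemma 7 now provides the required continuum of operators in $\mathcal J(\Lambda)$. ∎

### 6.4. Completion of the proof of Theorem 3

Suppose $\alpha_\pm<+\infty$ and $\alpha_++\alpha_-\le-k-2$. The sums involved are integers. So there are strictly increasing sequences of positive integers $r_j$ and $l_j$ such that $S(M\cap[1,r_j])$ and $S(M\cap[-l_j,0])$ are nonincreasing and tend to $\alpha_+$ and $\alpha_-$. After discarding initial terms, $S(M\cap[-l_1,r_1])\le-k-2$.

Put $T_j=[j+1,\,j+1+2^{-j}]$. Choose an increasing sequence $\Lambda=(\ell_n)_{n\in M}$ with:

- $\ell_n\in[-1,1]$ for $-l_1\le n\le r_1$;
- $\ell_n\in T_j$ for $r_j<n\le r_{j+1}$;
- $\ell_n\in-T_j$ for $-l_{j+1}\le n<-l_j$.

The union of all these intervals is thin, and it shows that the pattern is deficient for $\Lambda$. Theorem 1 gives non-uniqueness. ∎

Corollary 4 follows from Theorems 2 and 3 and formula (2).

## 7. Complements

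These remarks concern the data (1).

**Power separation is sharp.** Suppose $\Lambda$ is not power separated. Choose disjoint pairs $\{n_j,n_j+1\}$, leaving at least two indices unused, with
$$\ell_{n_j+1}-\ell_{n_j}\le2^{-j}(1+|\ell_{n_j}|)^{-j}.$$
Let $A=\{n_j:j\ge1\}$. Let $B$ consist of all indices except the $n_j+1$ and two unused ones. Then $A\cap B$ is infinite. However, the thin set $\Lambda\cup\bigcup_j[\ell_{n_j},\ell_{n_j+1}]$ shows that the pattern is deficient. So the rule in Corollary 4(a) holds throughout $\mathcal J(\Lambda)$, for all $A$ and $B$, if and only if $\Lambda$ is power separated.

**An unknown boundary parameter.** Suppose $(J,h)$ and $(\tilde J,\tilde h)$ give the same data (1), with $h\ne\tilde h$. Let $\Lambda$ be their common spectrum. The function $\tilde m-m+1/\tilde h-1/h$ vanishes at $\lambda_n(h)$ for $n\in B$, and has poles only at $\lambda_n$ with $n\notin A$. It tends to a nonzero constant in $\Omega(E)$ for some thin set $E$.

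The rectangle argument of Proposition 6 gives $S_\Lambda(x,y)\le0$ for all $x<y$ outside a thin set. If no thin set has this property, the data therefore determine $h$, and then $J$ by Theorem 1. The special case $A\cup B=M$, $|A\cap B|=1$ is [H1, Theorems 3.5 and 3.6].

**Hatinoğlu's non-matching theorem.** For operators bounded below, only two of the five hypotheses of [H1, Theorem 4.2] are needed. List $A=\{k_n\}$ and $M\setminus B=\{l_n\}$ increasingly. Assume that $\sum|\lambda_n|^{-1}<\infty$ and that $\prod_n\lambda_{l_n}(h)/\lambda_{k_n}$ converges to a positive number. Put
$$w(y)=\#\{n:\lambda_{k_n}<y\}-\#\{n:\lambda_{l_n}(h)<y\}.$$
The first assumption gives $w(y)=O(y)$. If the pattern were deficient, then $w(y)\le-2$ for $y>1$ outside a thin set. This would force $\int_1^Tw(y)\,dy/y\to-\infty$. But at $T=\lambda_{l_N}(h)$ the integral is at least
$$\log\prod_{n\le N}\big|\lambda_{l_n}(h)/\lambda_{k_n}\big|-O(1),$$
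which is bounded below. So the pattern is not deficient, and Theorem 1 gives uniqueness.
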